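# A short proof that the valleys of the stochastic heat equation are exponentially long and deep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan, Kim and Mueller proved that the solution of the nonlinear stochastic heat equation with flat initial data is eventually at most $\exp(-ct^{1/3})$ on an interval of length $\exp(ct^{1/3})$. We give a short proof that also replaces $t^{1/3}$ by $t$ in both places. It uses a sum of square roots of local masses as a Lyapunov function.

## 1. Introduction

Let $\xi$ be space-time white noise, with filtration $(\mathcal F_t)$. Let $u$ be the mild solution of
$$
\partial_tu=\tfrac12\partial_x^2u+\sigma(u)\,\xi\quad\text{on }(0,\infty)\times\mathbb R,\qquad u(0)=u_0. \tag{1}
$$
Here $u_0\ge0$ is nonrandom, bounded and continuous. The function $\sigma$ has Lipschitz constant $K<\infty$ and satisfies
$$
\sigma(0)=0,\qquad L:=\inf_{a\ne0}|\sigma(a)/a|>0 .
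$$

### Previous results

The main theorem of Khoshnevisan, Kim and Mueller [7, Theorem 1.1] concerns $u_0\equiv1$. It gives constants $\Lambda_1,\Lambda_2>0$, depending only on $L$ and $K$, and an a.s. finite random time $T$ such that
$$
\sup_{|x|<\exp(\Lambda_1t^{1/3})}u(t,x)\le\exp(-\Lambda_2t^{1/3})\qquad\text{for all }t>T. \tag{2}
$$
Their Theorem 1.2 gives a bound of the same form for $\sup_{x\in\mathbb R}u(t,x)$ when $u_0$ has subgaussian tails. The exponent $1/3$ comes from a total-mass estimate of Chen, Cranston, Khoshnevisan and Kim [1]. I know of no other proof or improvement of (2) for general $\sigma$.

On a torus, exponential decay is due to Khoshnevisan, Kim, Mueller and Shiu [8]. For linear $\sigma$ on the line, there are sharp one-point estimates [3] and results on the fractal geometry of the valleys [5].

### The result

**Theorem.** *Let $\gamma=36^{-8}L^4$.*

*(a) Almost surely, for all sufficiently large $t$,*
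$$
\sup_{|x|\le e^{\gamma t/2}}u(t,x)\le e^{-\gamma t/2}.
$$

*(b) If $u_0(x)=O(|x|^{-p})$ as $|x|\to\infty$ for some $p>2$, then almost surely, for all sufficiently large $t$,*
$$
\sup_{x\in\mathbb R}u(t,x)\le e^{-\gamma t}.
$$

Since $t\ge t^{1/3}$ for $t\ge1$, part (a) implies (2) with $\Lambda_1=\Lambda_2=\gamma/2$. Part (b) similarly strengthens the second result of [7].

The order $t$ in both exponents of (a) is optimal when $u_0\equiv1$. The introduction of [7] shows that, along a sequence of times tending to infinity, the valley is at most exponentially long. For $\sigma(a)=La$, it follows from [3] and scaling that $t^{-1}\log u(t,0)\to-L^4/24$ in probability. Neither fact is used below.

### The method

The proof in [7] splits $u$ into many solutions of an auxiliary linear equation. It controls the ratio of height to total mass of each compactly started piece, using Sobolev estimates and an iteration with the strong Markov property. It then adapts [1] to bound the masses, and treats the remaining piece by a separate chaining argument.

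Our proof needs none of these steps. It consists of two lemmas.

1. A weighted sum of square roots of local masses decays exponentially in mean. At spatial scale $\ell$, diffusion makes this sum grow at a rate of order at most $\ell^{-2}$. The Itô correction makes it decay at a rate of order at least $L^2\ell^{-1}$, which wins for a fixed large $\ell$.
2. The local height is controlled by the local mass one time unit earlier.

The plan of estimating mass first and height second comes from [7, 8]. Itô's formula is applied to a fractional power of the *total* mass in [1]. Splitting a fractional power over blocks is familiar from directed polymers [2, 9]. Lemma 2 uses the factorization formula of Da Prato, Kwapień and Zabczyk [4], as does [7]. The new ingredient is the Lyapunov function of Lemma 1.

## 2. Standard facts

Let $p_t$ be the heat kernel and $S_t\psi=p_t*\psi$. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R)$. The letter $C$ denotes finite constants that depend only on $L$ and $K$.

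With $g=\sigma(u)$, we have
$$
u(t,x)=S_tu_0(x)+\int_0^t\!\!\int p_{t-s}(x-y)\,g(s,y)\,\xi(ds\,dy),\qquad Lu\le|g|\le Ku. \tag{3}
$$
We use the following standard facts; see [6, 11, 12].

**(F1)** The field $u$ is adapted and continuous, and $\sup_{t\le t_0,\,x\in\mathbb R}E\,u(t,x)^8<\infty$ for each $t_0$. It is nonnegative [10, 11].

**(F2)** For every Schwartz function $\phi$,
$$
\int u(t)\phi\,dx=\int u_0\phi\,dx+\frac12\int_0^t\!\!\int u\,\phi''\,dx\,ds+\int_0^t\!\!\int\phi\,g\,d\xi .
$$
Also, (3) can be restarted at any deterministic time $n$, with initial value $u(n)$ and the time-shifted noise.

**(F3)** For predictable $h$, the Burkholder and Minkowski inequalities give
$$
\Big\|\iint h\,d\xi\Big\|_{L^8(P)}^2\le C\iint\|h(s,y)\|_{L^8(P)}^2\,dy\,ds .
$$

**(F4)** Let $h$ be predictable with bounded second moments on $[0,2]\times\mathbb R$. For $0\le\alpha<\frac14$ and $t\le2$, take a jointly measurable version of
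$$
J_\alpha(t,x)=\int_0^t\!\!\int(t-s)^{-\alpha}p_{t-s}(x-y)\,h(s,y)\,\xi(ds\,dy).
$$
If $\alpha>0$, then for each $(t,x)$, almost surely,
$$
J_0(t,x)=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}\big(S_{t-s}J_\alpha(s)\big)(x)\,ds .
$$
This is the factorization formula [4]. It follows from the stochastic Fubini theorem, the semigroup property, and the identity $\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}ds=\pi/\sin\pi\alpha$.

## 3. The local masses decay

Put $\kappa=18$ and $\ell=8\kappa^4/L^2$, so that
$$
\gamma=\frac1{4\ell^2},\qquad \frac{L^2}{16\ell}=2\gamma\kappa^4 .
$$
For $j\in\mathbb Z$, let $I_j=[(j-\frac12)\ell,(j+\frac12)\ell]$ and $\phi_j(x)=\operatorname{sech}(x/\ell-j)$. Since $\operatorname{sech}''\le\operatorname{sech}$, $\operatorname{sech}^2(\frac12)\ge\frac12$ and $\operatorname{sech}x\le2e^{-|x|}$, we have
$$
\tfrac12\phi_j''\le2\gamma\phi_j,\qquad \phi_j^2\ge\tfrac12\ \text{ on }I_j,\qquad \phi_j\le4e^{-|i-j|}\ \text{ on }I_i. \tag{4}
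$$
Define the smoothed and unsmoothed local masses
$$
M_j(t)=\int u(t,x)\phi_j(x)\,dx,\qquad A_j(t)=\int_{I_j}u(t,x)\,dx .
$$

**Lemma 1.** *Let $0<\theta\le\frac14$ and $w_j=e^{-\theta|j|}$. For all $t\ge0$,*
$$
\sum_jw_j\,E\sqrt{M_j(t)}\le\kappa\,e^{-\gamma t}\sum_jw_j\sqrt{A_j(0)} .
$$

*Proof.* By (4) and the subadditivity of the square root,
$$
\sqrt{M_j}\le2\sum_ie^{-|i-j|/2}\sqrt{A_i}.
$$
Also $w_j\le e^{|i-j|/4}w_i$ and $\sum_{k\in\mathbb Z}e^{-|k|/4}\le9$. Hence, at every time,
$$
\sum_jw_j\sqrt{M_j}\le\kappa\sum_jw_j\sqrt{A_j}. \tag{5}
$$

Fix $j$. By (F2) and (4), $M_j$ is the sum of a continuous square-integrable martingale and a drift term whose rate is at most $2\gamma M_j$. By (3), (4) and the Cauchy–Schwarz inequality,
$$
\frac{d\langle M_j\rangle}{dt}=\int g^2\phi_j^2\,dx\ge\frac{L^2}2\int_{I_j}u^2\,dx\ge\frac{L^2}{2\ell}A_j^2 .
$$

Let $\eta>0$, and put $Y=\sqrt{M_j+\eta}$ and $z=\kappa\sqrt{A_j}$. By Itô's formula, the drift rate of $Y$ is at most
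$$
\gamma Y-\frac{L^2A_j^2}{16\ell\,Y^3}
=\gamma Y-2\gamma\frac{z^4}{Y^3}
\le7\gamma Y-8\gamma z .
$$
The last step is the inequality $r^4\ge4r-3$ with $r=z/Y$. The stochastic integral in Itô's formula has mean zero, because $1/Y$ is bounded.

Thus $e^{\gamma t}Y$ has drift rate at most $8\gamma e^{\gamma t}(Y-z)$. Taking expectations and letting $\eta\downarrow0$ gives
$$
e^{\gamma t}E\sqrt{M_j(t)}\le\sqrt{M_j(0)}+8\gamma\int_0^te^{\gamma s}\,E\Big[\sqrt{M_j(s)}-\kappa\sqrt{A_j(s)}\Big]ds .
$$
Multiply by $w_j$ and sum over $j$. All sums converge absolutely, by (F1) and $\sum_j w_j<\infty$. The summed integrand is nonpositive by (5). Applying (5) at time $0$ finishes the proof. ∎

## 4. Local mass controls local height

**Lemma 2.** *For all $j\in\mathbb Z$ and $n\ge0$,*
$$
E\sup_{[n+1,n+2]\times I_j}\sqrt u\ \le\ C\,E\sqrt{M_j(n)} .
$$

*Proof.* Write $\phi=\phi_j$ and $M=M_j(n)$. Throughout the proof, $0<t\le2$.

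**Step 1: weighted heat kernel bounds.** Since $|(\log\phi)'|\le1/\ell$,
$$
\phi(x)p_t(x-y)\le q_t(x-y)\phi(y),\qquad\text{where }\ q_t(x):=e^{|x|/\ell}p_t(x)\le Cp_{2t}(x). \tag{6}
$$
Hence $\|q_t\|_r\le Ct^{-(1-1/r)/2}$, and Young's inequality gives
$$
\|\phi\,S_t\psi\|_b\le C\,t^{-\frac12\left(\frac1a-\frac1b\right)}\|\phi\psi\|_a\qquad(1\le a\le b\le\infty). \tag{7}
$$

**Step 2: from $L^1$ to $L^8$.** Fix $B\in\mathcal F_n$, and put
$$
v(t,x)=\mathbf 1_B\,u(n+t,x),\qquad m=\|\mathbf 1_BM\|_{L^8(P)} .
$$
Define $J_\alpha$ as in (F4), with the shifted noise and $h(s,y)=\mathbf 1_B\,g(n+s,y)$. Then $|h|\le Kv$ and
$$
v(t)=S_tv(0)+J_0(t). \tag{8}
$$

For a random function $F$ of $x$, let $N(F)=(E\|\phi F\|_8^8)^{1/8}$. The function $f(t)=N(v(t))^2$ is bounded on $[0,2]$ by (F1). By (F3) and (6),
$$
\|\phi(x)J_\alpha(t,x)\|_{L^8(P)}^2\le C\int_0^t(t-s)^{-2\alpha}\int q_{t-s}(x-y)^2\,\|\phi(y)v(s,y)\|_{L^8(P)}^2\,dy\,ds .
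$$
Take the $L^4(dx)$ norm of both sides. Since $\|q_t^2\|_1\le Ct^{-1/2}$, the inequalities of Minkowski and Young give
$$
N(J_\alpha(t))^2\le C\int_0^t(t-s)^{-2\alpha-1/2}f(s)\,ds. \tag{9}
$$

Apply (7) with $(a,b)=(1,8)$ and (9) with $\alpha=0$ to the two terms of (8). This yields
$$
f(t)\le Cm^2t^{-7/8}+C\int_0^t(t-s)^{-1/2}f(s)\,ds .
$$
Substitute this inequality into itself once. Since $\int_r^t(t-s)^{-1/2}(s-r)^{-1/2}ds=\pi$, we obtain
$$
f(t)\le Cm^2t^{-7/8}+C\int_0^tf(s)\,ds .
$$
As $t^{-7/8}$ is integrable at $0$, Gronwall's lemma gives $f(t)\le Cm^2t^{-7/8}$.

**Step 3: from $L^8$ to $L^\infty$.** Let $Z(t)=\|\phi J_{1/5}(t)\|_8$. By (9) and the bound on $f$,
$$
\|Z(t)\|_{L^8(P)}^2\le Cm^2\int_0^t(t-s)^{-9/10}s^{-7/8}\,ds\le Cm^2t^{-31/40}. \tag{10}
$$

Now let $t\in[1,2]$ and $x\in\mathbb R$. Insert (F4) with $\alpha=\frac15$ into (8), and use (7) with $(a,b)=(1,\infty)$ and $(a,b)=(8,\infty)$. Almost surely,
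$$
\begin{aligned}
\phi(x)v(t,x)&\le C\,\mathbf 1_BM+C\int_0^t(t-s)^{-\frac45-\frac1{16}}Z(s)\,ds\\
&\le C\,\mathbf 1_BM+C\int_0^{1/2}Z(s)\,ds+C\Big(\int_{1/2}^2Z(s)^8\,ds\Big)^{1/8}.
\end{aligned}
$$
The second line uses Hölder's inequality on $[\frac12,t]$ and the fact that $\frac45+\frac1{16}<\frac78$.

The final bound does not depend on $(t,x)$. By the continuity of $v$, it therefore holds almost surely for all $(t,x)\in[1,2]\times\mathbb R$ at once. By (10), its $L^8(P)$ norm is at most $Cm$.

Let $U=\sup_{[n+1,n+2]\times I_j}u$. Since $\phi^2\ge\frac12$ on $I_j$, we have proved that
$$
E[\mathbf 1_BU^8]\le C\,E[\mathbf 1_BM^8]\qquad\text{for every }B\in\mathcal F_n .
$$
That is, $E[U^8\mid\mathcal F_n]\le CM^8$. Jensen's inequality gives $E[\sqrt U\mid\mathcal F_n]\le C\sqrt M$. Take expectations. ∎

## 5. Proof of the theorem

Lemmas 1 and 2 show that, for $0<\theta\le\frac14$ and every integer $n\ge0$,
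$$
\sum_je^{-\theta|j|}\,E\sup_{[n+1,n+2]\times I_j}\sqrt u\ \le\ Ce^{-\gamma n}\sum_je^{-\theta|j|}\sqrt{A_j(0)}. \tag{11}
$$

**(a)** Let $R=e^{\gamma(n+2)/2}$ and $\theta=1/(4R)$. If $I_j$ meets $[-R,R]$, then $|j|\le R/\ell+\frac12$, so $e^{-\theta|j|}\ge1/C$. Moreover, $A_j(0)\le\ell\|u_0\|_\infty$ and $\sum_je^{-\theta|j|}\le9R$. Hence (11) gives
$$
E\sup_{[n+1,n+2]\times[-R,R]}\sqrt u\ \le\ C\|u_0\|_\infty^{1/2}\,R\,e^{-\gamma n}.
$$
By Markov's inequality,
$$
P\Big\{\sup_{[n+1,n+2]\times[-R,R]}u>\frac1R\Big\}\le C\|u_0\|_\infty^{1/2}R^{3/2}e^{-\gamma n}\le C\|u_0\|_\infty^{1/2}e^{-\gamma n/4}.
$$
By the Borel–Cantelli lemma, almost surely only finitely many of these events occur. Since $e^{\gamma t/2}\le R$ for $t\in[n+1,n+2]$, part (a) follows.

**(b)** The hypothesis gives $D:=\sum_j\sqrt{A_j(0)}<\infty$. Letting $\theta\downarrow0$ in (11), monotone convergence yields
$$
E\sup_{[n+1,n+2]\times\mathbb R}\sqrt u\ \le\ CDe^{-\gamma n}.
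$$
Therefore
$$
P\Big\{\sup_{[n+1,n+2]\times\mathbb R}u>e^{-\gamma(n+2)}\Big\}\le CDe^{-\gamma n/2},
$$
and the Borel–Cantelli lemma gives (b). ∎

**Remark.** The proof never uses the relation $g=\sigma(u)$. It applies to any field satisfying (F1) and (3) for some predictable $g$. In particular, (b) holds for the auxiliary equation $\partial_tv=\frac12\partial_x^2v+v\,\frac{\sigma(u)}{u}\,\xi$, for which [7, Theorem 1.2] is stated.
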